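# Triangles are rectangles: a short proof for continuous quivers of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rock proved that extensions and distinguished triangles between indecomposables of a continuous quiver of type $A$ correspond to rectangles in its Auslander–Reiten space. We give a short proof for every orientation, including those with infinitely many sinks and sources. It uses one ordering of interval endpoints, the exact sequence that cuts an interval in two, and the octahedral axiom. The classification of Auslander–Reiten sequences, a prerequisite in the original proof, becomes a corollary.

## 1. Introduction

Fix a field $k$ and a set $S\subset\mathbb R$ without accumulation points. Call the closures of the components of $\mathbb R\setminus S$ *runs*, and colour them alternately blue and red. Let $\preceq$ be $\le$ on blue runs and $\ge$ on red runs. Points in no common run are incomparable. This is a *continuous quiver of type $A$*.

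A representation has maps $V(x)\to V(y)$ for $y\preceq x$, so maps point left on blue runs and right on red runs. Let $\mathcal A=\operatorname{rep}_k(A_{\mathbb R})$ be the category of finitely generated representations of [IRT1], and let $\mathcal D=D^b(\mathcal A)$.

A distinguished triangle $V\to U\to W\xrightarrow{\delta}V[1]$ with $V,W$ indecomposable is *nontrivial* if $\delta$ is neither zero nor invertible. Equivalently, it is not a sum of triangles whose maps are isomorphisms and zeros. Rock's Auslander–Reiten space (AR-space) is recalled in §4. All its rectangles below have sides of slope $\pm(1,1)$.

**Theorem** ([R, Theorems 4.3.11 and 5.2.10]). *Let $V,W\in\mathcal D$ be indecomposable. There is a nontrivial triangle $V\to U\to W\to V[1]$ if and only if $V$ and $W$ are the left-most and right-most corners of a rectangle or almost complete rectangle in the AR-space of $\mathcal D$. The object $U$ is the direct sum of the other corners: two for a rectangle, one for an almost complete rectangle.*

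*This gives a bijection between these figures and the nontrivial triangles with indecomposable first and third terms, up to scaling and isomorphism. The same statements hold for nonsplit extensions $0\to V\to U\to W\to0$ and the AR-space of $\mathcal A$.*

**Corollary** ([R, Theorem 3.2.1 and Corollary 3.2.2]). *The Auslander–Reiten sequences of $\mathcal A$ are those of the sixteen types (6) below. An indecomposable occurs in one, as an end term or a summand of the middle term, if and only if it is not projective, not injective, not simple, and its support is not a run. It then occurs in exactly one.*

### Previous work

The only proof of the Theorem that I know is Rock's; the sequel [IRT3] quotes it. That proof locates Hom spaces using four sign patterns and seven regions of a strip, and classifies Auslander–Reiten sequences by cases. It then treats separately two kinds of extensions, kernels and cokernels, and triangles whose ends lie in equal or different degrees. Rock credits [GR] for Auslander–Reiten sequences over linear orders.

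For finite quivers there are polygon and surface models [BGMS, OPS]. Morphisms and cones in the latter rest on the string calculus of [ALP, CPS]. None of these results is used here.

### What is new

The contribution is the proof. All of its homological algebra is in §3, where the orientation enters through a single two-case check. Hom spaces, extensions and middle terms in all degrees follow formally from the rigidity of interval modules. Section 4 translates the answer into Rock's language, using his definitions but none of his results.

Several ideas are borrowed. The order in §2 is a continuous version of Reading's polygon [Re], as used in [BGMS]. Indexing objects by pairs in a periodic order is familiar from [IT] and from the cyclic symmetry of the Waldhausen construction [DK, N]. The vanishing in Lemma 2 is an instance of mutation of exceptional pairs; for the relation to chords see [A].

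### Background used

Write $M_I$ for the interval representation with support $I$. We use two foundational facts [IRT1, Theorems A–D], on which [R] also rests.

**(F1)** The category $\mathcal A$ is abelian of global dimension one. Every object is a finite sum of modules $M_I$, and these are indecomposable and pairwise non-isomorphic.

**(F2)** The indecomposable projectives at a point $a$ have as supports the nonempty sets among $\{x\preceq a\}$, $\{x\preceq a,\ x<a\}$ and $\{x\preceq a,\ x>a\}$. The only others are at an infinite source, and their support is the adjacent run.

Finitely generated means a quotient of a finite sum of these projectives. So $M_I\in\mathcal A$ exactly when $I$ meets finitely many runs, one generator for each run being enough. By $k$-duality, the injectives are given by (F2) with $\preceq$ reversed. Since $\mathcal A$ is hereditary, every complex is the sum of its shifted cohomologies [K, §1.6]. Hence the indecomposables of $\mathcal D$ are the $M_I[n]$.

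## 2. Coordinates

A *cut* is one of the symbols $a^-<a^+$, lying just left and just right of $a\in\mathbb R$. We add the cut $-\infty$ if $S$ is bounded below, and $+\infty$ if $S$ is bounded above. The indecomposables of $\mathcal A$ are then the modules $M_{cd}$ supported between two cuts $c<d$. For example, $M_{a^-b^-}=M_{[a,b)}$.

A finite cut lies inside a unique run and takes its colour. An infinite cut takes the colour opposite to that of the adjacent run.

For even $n$, let $L_n$ be a copy of the blue cuts in increasing order. For odd $n$, let $L_n$ be a copy of the red cuts in decreasing order. Concatenate these into a linear order
$$L=\bigl(\cdots<L_{-1}<L_0<L_1<\cdots\bigr),$$
and let $\sigma$ be the automorphism identifying each $L_n$ with $L_{n+2}$.

Each cut $c$ has one copy $\underline c\in L_{-1}\cup L_0$ and one copy $\bar c\in L_0\cup L_1$. We have $\bar c=\underline c$ if $c$ is blue and $\bar c=\sigma\underline c$ if $c$ is red. For $c<d$,
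$$\underline c<\bar d<\sigma\underline c. \tag{1}$$
Indeed, the first inequality is automatic unless both cuts are blue, and the second unless both are red. In those cases they say $c<d$.

Let $\Omega=\{(p,q)\in L^2: p<q<\sigma p\}$. The copies of two distinct cuts alternate along $L$. The elements of $\Omega$ over these cuts are the pairs of consecutive copies, and $(p,q)\mapsto(q,\sigma p)$ moves each pair to the next. Therefore the rules
$$X(\underline c,\bar d)=M_{cd}\quad(c<d),\qquad X(q,\sigma p)=X(p,q)[1]$$
define a bijection from $\Omega$ to the isomorphism classes of indecomposables of $\mathcal D$. We also put $X(p,p)=X(p,\sigma p)=0$ and call such pairs *zero points*.

## 3. The homological argument

Write $\operatorname{Hom}^*(A,B)=\bigoplus_n\operatorname{Hom}_{\mathcal D}(A,B[n])$.

**Lemma 1.** *We have $\dim\operatorname{Hom}(M_I,M_J)\le1$ and $\operatorname{Hom}^*(M_I,M_I)=k\cdot\mathrm{id}$.*

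*Proof.* Two points of an interval are joined by a finite zigzag of comparable points, through the points of $S$ between them. So a morphism $M_I\to M_J$ is a single scalar on $I\cap J$.

In a self-extension of $M_I$, all structure maps inside $I$ are invertible. Transport along these zigzags from a point $x\in I$ identifies the extension with $M_I$ tensored with its sequence of vector spaces at $x$. Hence it splits. Higher Ext groups vanish by (F1). ∎

**Lemma 2.** *For $p<q<r<\sigma p$ there is a distinguished triangle*
$$T(p,q,r):\qquad X(p,q)\to X(p,r)\to X(q,r)\to X(q,\sigma p),$$
*and $\operatorname{Hom}^*(X(p,q),X(q,r))=0$.*

*Proof.* Rotating $T(p,q,r)$ twice gives $T(q,r,\sigma p)$. The triples over three given cuts $a<b<c$ form one orbit under this operation, so it suffices to construct one of their triangles.

- If $b$ is blue, maps cross it leftwards. The exact sequence $0\to M_{ab}\to M_{ac}\to M_{bc}\to0$ gives $T(\underline a,\bar b,\bar c)$, because $\bar b=\underline b$.
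- If $b$ is red, the sequence $0\to M_{bc}\to M_{ac}\to M_{ab}\to0$ is exact. Rotated once, it gives $T(\underline a,\bar c,\bar b)$, because $\bar b=\sigma\underline b$.

Both triples are correctly ordered by (1).

Write the triangle of either exact sequence as $A\to B\xrightarrow{g}C\xrightarrow{h}A[1]$. The vanishing claimed for all its rotations amounts to
$$\operatorname{Hom}^*(A,C)=\operatorname{Hom}^*(B,A)=\operatorname{Hom}^*(C,B)=0.$$
By heredity, $\operatorname{Ext}^1(B,C)$ is a quotient of $\operatorname{Ext}^1(B,B)=0$. Thus $\operatorname{Hom}^*(B,C)=kg$, and composition with $g$ gives isomorphisms
$$\operatorname{Hom}^*(C,C)\to\operatorname{Hom}^*(B,C)\leftarrow\operatorname{Hom}^*(B,B).$$
The long exact sequences yield the first two vanishings. The second of these gives $\operatorname{Hom}^*(C,A[1])=kh$, by applying $\operatorname{Hom}^*(-,A)$ to the triangle. So $\operatorname{Hom}^*(C,C)\to\operatorname{Hom}^*(C,A[1])$ is an isomorphism, which gives the third. ∎

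**Lemma 3.** *For $(p,q),(u,v)\in\Omega$,*
$$\operatorname{Hom}(X(p,q),X(u,v))\cong\begin{cases}k&\text{if }p\le u<q\le v<\sigma p,\\0&\text{otherwise.}\end{cases}$$
*In the first case a generator is a composite of two maps whose cones are $X(q,v)$ and $X(u,\sigma p)$, in that order.*

*Proof.* Put $V=X(p,q)$. Partition $L$ into the intervals
$$J_{2n}=\sigma^n[p,q),\qquad J_{2n+1}=\sigma^n[q,\sigma p).$$
Say that $X(u,v)$ has type $(i,j)$ if $u\in J_i$ and $v\in J_j$. Then $i\le j\le i+2$, and $X(u,v)[1]$ has type $(j,i+2)$. Shifting $V$ just renumbers the $J_i$. The inequalities in the lemma describe type $(0,1)$.

Suppose $j\ne i+1$. We claim that $\operatorname{Hom}^*(V,X(u,v))=0$. After shifting the two objects, we may assume the type is $(1,1)$, that is, $q\le u<v<\sigma p$. Then $X(u,v)$ is either $X(q,v)$ or the cone of a map $X(q,u)\to X(q,v)$. By Lemma 2, $\operatorname{Hom}^*(V,-)$ kills these objects, which proves the claim.

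Suppose $j=i+1$. Exactly one shift of $X(u,v)$ has type $(0,1)$, so assume this is its type. Lemma 2 supplies maps
$$V=X(p,q)\to X(p,v)\to X(u,v)$$
with cones $X(q,v)$ and $X(u,\sigma p)$; use an identity map if $v=q$ or $u=p$. Each cone is zero or has type $(1,1)$ or $(0,2)$. By the claim, the composite induces a graded isomorphism $k=\operatorname{Hom}^*(V,V)\to\operatorname{Hom}^*(V,X(u,v))$. ∎

**Proposition 4.** *There is a nontrivial triangle $X(p,q)\to U\to X(p',q')\to X(p,q)[1]$ if and only if*
$$p<p'\le q<q'\le\sigma p,\quad\text{with at most one equality.} \tag{2}$$
*It is unique up to scaling and isomorphism, and $U\cong X(p,q')\oplus X(p',q)$.*

*Proof.* By Lemma 3, the space of maps $\delta:X(p',q')\to X(q,\sigma p)$ is one-dimensional if $p<p'\le q<q'\le\sigma p$, and zero otherwise. A nonzero $\delta$ is invertible exactly when both equalities hold. Since $\delta$ determines its triangle up to isomorphism, this proves existence and uniqueness.

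Again by Lemma 3, $\delta$ is a composite of two maps with cones $X(p,q')[1]$ and $X(p',q)[1]$. Its own cone is $U[1]$, so the octahedral axiom gives a triangle
$$X(p,q')\to U\to X(p',q)\to X(q',\sigma p).$$
The last map is zero, trivially if one of its objects is zero and otherwise by Lemma 3, since $q'>q$. So the triangle splits. ∎

The terms are thus the corners of the box $[p,p']\times[q,q']$, and an equality in (2) makes one corner a zero point. It remains to identify these boxes with Rock's figures.

## 4. The AR-space in coordinates

Rock gives each indecomposable a point $\Gamma$ of the strip $\mathbb R\times[-\frac\pi2,\frac\pi2]$ and a *position*. The position is a corner of a diamond: 1 is left, 2 top, 3 bottom and 4 right. We show that these data are just the pair $(p,q)$. A remark at the end of this section records how his printed definitions must be read.

### Twins

A *block* is a run or a single point of $\mathbb R\setminus S$. Each cut is an end of exactly one block. The two ends of a block have the same colour, and we call them *twins*. Give $\varepsilon=0$ to the twin that comes first in $L_n$, and $\varepsilon=1$ to the other:

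| block | end with $\varepsilon=0$ | end with $\varepsilon=1$ |
|---|---|---|
| blue point $a$ | $a^-$ | $a^+$ |
| red point $a$ | $a^+$ | $a^-$ |
| red run $[s,t]$ | $s^-$ | $t^+$ |
| blue run $[s,t]$ | $t^+$ | $s^-$ |

For unbounded runs, read $s^-=-\infty$ or $t^+=+\infty$.

Let $\beta(a)$ and $\rho(a)$ be the measures of the blue and red parts of $(-\infty,a)$ with respect to $dt/(1+t^2)$. Up to a common translation, Rock's numbers $\kappa_a^\pm$ [R, Definition 2.2.2] are
$$\kappa_a^-=2\beta(a),\qquad \kappa_a^+=-2\rho(a).$$
Define $\theta:L\to\mathbb R$ to be $\kappa^-$ on $L_0$ and $\kappa^+$ on $L_{-1}$, extended by $\theta(\sigma p)=\theta p+2\pi$.

The functions $\beta,\rho$ are continuous and nondecreasing, and $\beta(\infty)+\rho(\infty)=\pi$. Hence $\theta$ is nondecreasing, and its image misses at most the values at the junctions between consecutive $L_n$.

Two blue cuts have equal $\beta$ exactly when they bound a blue point or a red run, that is, when they are twins. The same holds for red cuts and $\rho$. No junction value is attained from both sides. Indeed, a blue cut attains it only if the run at the corresponding end of $\mathbb R$ exists and is red, and a red cut only if that run is blue. Therefore
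$$(\theta,\varepsilon):L\xrightarrow{\ \sim\ }\theta(L)\times\{0,1\}\ \text{ (ordered lexicographically), with $\theta(L)$ dense in $\mathbb R$.} \tag{3}$$
In particular, the only consecutive elements of $L$ are twins.

### Points and positions

Rock's definitions now read
$$\Gamma X(p,q)=\Bigl(\frac{\theta p+\theta q}{2},\ \frac{\theta q-\theta p-\pi}{2}\Bigr),\qquad \operatorname{position}X(p,q)=1+2\varepsilon(p)+\varepsilon(q). \tag{4}$$
Both in (4) and in [R, Definitions 5.2.1 and 5.2.3], the shift sends $(x,y)$ to $(x+\pi,-y)$ and exchanges positions 2 and 3. So it suffices to compare the definitions on $M_{cd}$.

*Points* [R, §2.1 and Definition 2.4.1]. Rock attaches $\kappa^-$ to a blue end and $\kappa^+$ to a red end. He takes the abscissa $x=\frac12(\kappa_c+\kappa_d)$, plus $\pi$ if $d$ is red, and the ordinate $x-\kappa_c-\frac\pi2$. This is (4).

His separately listed values also agree with (4). A projective at $a$ has $(\theta p,\theta q)=(\kappa_a^+,\kappa_a^-)$, and a simple injective at $a$ has $(\kappa_a^-,\kappa_a^++2\pi)$. A block goes to $(\kappa^-,-\frac\pi2)$ if its ends are blue, and to $(\kappa^++\pi,\frac\pi2)$ if they are red.

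*Positions* [R, Definition 4.1.2]. The rows of [R, Table 3.1.3] list the four intervals from an end of one block to an end of a disjoint block. By our table, they are listed in the order $(\varepsilon(c),\varepsilon(d))=00,01,10,11$, and Rock numbers them $1,2,3,4$.

A block has position 2 on the lower edge and 3 on the upper edge. A projective has position 4, changed to 2 or 3 if it is generated at an open left or right end. Dually, an injective has position 1, changed to 3 or 2. Our table gives the same values.

By (3) and (4), increasing $p$ or $q$ moves an object to the right, with ties in $\Gamma$ resolved in the diamond. So $(p,q)$ and $(p',q')$ are the left-most and right-most corners of $[p,p']\times[q,q']$.

### Segments

A segment has slope $(1,1)$ when the $\Gamma$-images of its endpoints lie on a line of slope 1, and so do their positions [R, Definition 4.2.4]. The second condition means that the positions are both in $\{1,2\}$ or both in $\{3,4\}$. By (4), the endpoints have equal $\theta p$ and equal $\varepsilon(p)$. That is, they have the same $p$.

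A segment from $Y$ to $Y'$ is a maximal set of points between them on which Rock's $\mathbb R\oplus\mathbb Z$-valued distance is additive [R, Definitions 4.1.6 and 4.2.1]. The real part of this distance is Euclidean, so all these points have the same $\theta p$. For two such points, taken from left to right, his distance table reads
$$\operatorname{dist}=\begin{cases}\bigl(\Delta\theta q/\sqrt2,\ \ \Delta\varepsilon(q)+\max(\Delta\varepsilon(p),0)\bigr)&\text{if }\Delta\theta q>0,\\ \bigl(0,\ \ |\Delta\varepsilon(q)|+|\Delta\varepsilon(p)|\bigr)&\text{if }\Delta\theta q=0.\end{cases}$$
The terms in $q$ give the absolute difference of $(\theta q/\sqrt2,\varepsilon(q))$ in the lexicographically ordered group $\mathbb R\oplus\mathbb Z$. This is additive exactly when $q$ is monotone. The term in $p$ is zero if $p$ stays fixed, and adds at least $(0,1)$ if $p$ changes and returns.

The table for slope $-1$ is the same with $p$ and $q$ exchanged. Hence the segments of slopes $(1,1)$ and $-(1,1)$ are precisely the subsets of $\Omega$ of the forms
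$$\{p\}\times[q,q']\quad(q<q')\qquad\text{and}\qquad[p,p']\times\{q\}\quad(p<p'). \tag{5}$$

### Rectangles

A *rectangle* consists of four segments of alternating slopes, joined at their endpoints [R, Definition 4.3.1]. By (5), it is the boundary of a box $[p,p']\times[q,q']$ with all four corners in $\Omega$. This is condition (2) with no equality.

In an *almost complete rectangle* [R, Definitions 4.3.5 and 4.3.9, Remark 4.3.10], two sides fail to meet at one corner. One of them is a maximal ray with no last element. Its $\Gamma$-image converges to that of an object, called its *phantom endpoint*. The other side is a segment, possibly a single point, ending at that object.

A maximal coordinate ray in $\Omega$ runs towards a zero point $(t,e)$, where $e=t$ or $e=\sigma t$. Let $t^\circ,e^\circ$ be the twins of $t,e$. Exactly one of $(t^\circ,e)$ and $(t,e^\circ)$ lies in $\Omega$; call it $D$. By (4), $D$ is the only object over the corresponding point on the edge of the strip. Of the two coordinate lines running towards $(t,e)$, one ends at $D$. By (3), the other has no last element and has phantom endpoint $D$.

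Thus the two sides that fail to meet are precisely two rays running towards a common zero point. So an almost complete rectangle is the boundary in $\Omega$ of a box with three corners in $\Omega$ and one at a zero point. The latter must be $(p',q)$ or $(p,q')$, since if both lie in $\Omega$ then the whole box does. This is condition (2) with one equality.

### Proof of the Theorem

For $\mathcal D$, both the figures and, by Proposition 4, the triangles are parametrized by (2). Their corners and terms match as claimed.

Nonsplit extensions in $\mathcal A$ correspond to nontrivial triangles with $V,W\in\mathcal A$. So it remains to see that the figures of $\mathcal A$ are exactly the figures of $\mathcal D$ with $V,W\in\mathcal A$.

Suppose $V,W\in\mathcal A$, and let $(u,v)\in\Omega$ lie in their box. One of $(p,q')$ and $(p',q)$ lies in $\Omega$; say the first, the other case being symmetric. Lemma 3 gives a chain of nonzero maps
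$$V\to X(p,v)\to X(u,v)\to X(u,q')\to W.$$
A nonzero map $M[m]\to N[n]$ with $M,N\in\mathcal A$ forces $m\le n$. Hence $X(u,v)\in\mathcal A$, and the whole figure lies in $\mathcal A$.

Conversely, $\mathcal A$ meets the line $p=\underline c$ in the interval $\{\bar d:d>c\}$ of $L$. For $c=-\infty$ this is the whole line. For finite $c$ it extends to a zero point in one direction. In the other direction it has a last element, the right end of the run containing $c$. The lines $q=\bar d$ behave symmetrically. So segments of $\mathcal A$, and maximal rays of $\mathcal A$ with no last element, remain such in $\mathcal D$. Every figure of $\mathcal A$ is therefore a figure of $\mathcal D$. ∎

**Remark (reading the definitions in [R]).** We have corrected two slips in the definition of $\Gamma$.

- The sign rule for endpoints in $S$ in Construction 2.3.2 is right at sources but must be reversed at sinks. Otherwise the last term of his sequence of type (5) would lie to the left of the first, contrary to his Proposition 3.1.4 and to the Theorem.
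- For a red run in Definition 2.4.1, $\hat p_{s_n}$ should be $\hat p_{s_{n+1}}$.

As in Rock's proofs, consecutive sides share an endpoint except at the missing corner. When $S$ is infinite, $\Gamma$ omits some lines of the strip. His requirement that an image be a Euclidean segment or rectangle is then understood up to closure.

## 5. Proof of the Corollary

Consider a nonsplit extension $0\to V\to U\to W\to0$ with class $\delta$, where $V=X(p,q)$ and $W=X(p',q')$. It is an Auslander–Reiten sequence if every non-isomorphism $Z\to W$ or $V\to Z$, with $Z$ indecomposable, factors through $U$. We claim this holds exactly when $p,p'$ are consecutive in $L$ and so are $q,q'$.

If $p<u<p'$, take $Z=X(u,q')$. If $q<v<q'$, take $Z=X(p',v)$. Then $Z$ lies on a side of the figure, so $Z\in\mathcal A$. Lemma 3 gives $\operatorname{Hom}(Z,W)\neq0$. It also gives $\operatorname{Hom}(Z,U)=0$, because a nonzero map decreases neither coordinate. So the sequence is not Auslander–Reiten.

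Now suppose both pairs are consecutive, and let $Z=X(u,v)$. If $f:Z\to W$ does not factor through $U$, then $f\ne0$ and $\delta f\neq0$. By Lemma 3, $p<u\le p'$ and $q<v\le q'$. So $Z=W$ and $f$ is invertible. Likewise, if $f:V\to Z$ does not factor through $U$, then $f\neq0$ and $f[1]\delta\ne0$. This gives $p\le u<p'$ and $q\le v<q'$, so $Z=V$ and $f$ is invertible. The claim follows.

By (3), consecutive pairs are twins. Comparing values of $\varepsilon$ excludes both equalities in (2), so the rectangle is complete. Its four corners lie in $\mathcal A$ exactly when they are the pairs $(\underline{c_i},\overline{d_j})$ with $c_i<d_j$ for all $i,j$. Here $c_0,c_1$ and $d_0,d_1$ are the ends of two blocks, indexed by $\varepsilon$. The Auslander–Reiten sequences are therefore
$$0\to M_{c_0d_0}\to M_{c_0d_1}\oplus M_{c_1d_0}\to M_{c_1d_1}\to0, \tag{6}$$
one for each pair of disjoint blocks, taken from left to right. The four kinds of block give the $4\times4$ types of [R, Table 3.1.3].

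Each cut belongs to one block. So $M_{cd}$ occurs in exactly one sequence if the blocks of $c$ and $d$ are disjoint, and in none otherwise. The two blocks can meet in three ways:

1. They coincide. The support is a run or a point outside $S$.
2. One is a point $a$ inside the other, a run $[s,t]$. The support is $[s,a)$, $[s,a]$, $[a,t]$ or $(a,t]$.
3. They are adjacent runs $[s,a]$ and $[a,t]$. The support is $[s,a)$, $(a,t]$, $[s,t]$ or $\{a\}$.

By (F2) and its dual, cases 2 and 3 list exactly the projectives and injectives at finite points $a$. Those at infinite points are supported on runs. The exceptions are thus exactly the ones stated. ∎
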